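# Relativistic field equations from higher-order polarizations in constant curvature: closure, irreducibility and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every covariant, finite-component, linear field equation which implies a mass-shell condition, on Minkowski, de Sitter or anti-de Sitter space of dimension $D\ge3$, is shown to be equivalent to a higher-order polarization condition $(\lambda\nabla_a+S_{ab}\nabla^b)\Phi=\rho_a\Phi$. For each large enough $\lambda$ the consistent matrices are unique up to similarity. In curved space the polarization closes a cubic algebra. Its irreducible representations of highest level $\lambda$ correspond one-to-one to the irreducible field equations in which that level occurs. They are constructed explicitly, and cover massive, massless and partially massless fields of any spin.

PACS numbers: 03.65.Pm, 02.20.Sv, 04.62.+v

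## 1 Introduction

Relativistic wave equations were originally found one at a time and matched afterwards with representations of the relativity group. Navarro, Calixto and Aldaya [1] proposed to read them off the group itself. In the enveloping algebra of the Poincaré group, the operators $X_a=\lambda P_a+P^bJ_{ba}$ and the Lorentz generators close a de Sitter algebra when $P^2$ is treated as a number. Imposing this algebra as a higher-order polarization gives

$$(\lambda\nabla_a+S_{ab}\nabla^b)\Phi=\rho_a\Phi ,\tag{1}$$

where we have absorbed the mass into the matrices $\rho_a$. Those authors recovered the four-dimensional fields of spin at most one. They left open a detailed treatment of higher spins and the extension to the de Sitter groups.

Two other approaches reach further. In the first, the equation with $\rho=0$, familiar from conformal invariance [2], describes massless field strengths of any spin, and mass is introduced by dimensional reduction [3]. Biswas and Siegel [4] report that their direct attempt in (anti-)de Sitter space failed, because the algebra of the equations did not close. By radial reduction from $D+1$ dimensions they obtained a family of equations of the form (1), imposed together with two further equations.

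In the second approach, unfolding, a field is replaced by the infinite set of its independent derivatives. The resulting modules are known in great generality [5, 6], but the equations have infinitely many components.

To our knowledge, neither approach determines which matrices make Eq. (1) consistent, or which field equations can be put in that form. The goal of this paper is to answer both questions, for any curvature, dimension and spin. We also show that Eq. (1) alone enforces irreducibility, up to finitely many modes, with no Casimir conditions added.

The paper is organized as follows. Sect. 2 gives the definitions and theorems. Sect. 3 proves them and applies them to massive and massless fields. Sect. 4 discusses their scope. The Appendix contains a dimension formula used in Sect. 3.

## 2 Higher-order polarizations

Let $D\ge3$, $\delta=(D-1)/2$ and $\eta=\mathrm{diag}(+,-,\dots,-)$. Repeated indices are contracted with $\eta$. The complexified Lie algebra $\mathfrak g=\mathfrak l\oplus\mathfrak p$ of the relativity group $G$ is

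$$
\begin{aligned}
[P_a,P_b]&=\kappa J_{ab},\qquad [J_{ab},P_c]=\eta_{bc}P_a-\eta_{ac}P_b,\\
[J_{ab},J_{cd}]&=\eta_{bc}J_{ad}-\eta_{ac}J_{bd}+\eta_{ad}J_{bc}-\eta_{bd}J_{ac}.
\end{aligned}\tag{2}
$$

The cases $\kappa=0$, $\kappa>0$ and $\kappa<0$ are Minkowski, de Sitter and anti-de Sitter space. Let $U$ be the enveloping algebra, and put $Q=-\frac14J_{ab}J_{ab}$. The element $C=P^2+2\kappa Q$ is central in $U$.

A *Lorentz type* is a finite-dimensional irreducible $\mathfrak l$-module $V_l$, with highest weight $l=(l_1,l_2,\dots)$. On it, $Q$ equals $q(l)=\frac12\sum_i l_i(l_i+D-2i)$. We call $l_1$ its *level*. For a tensor this is the length of the first row of the Young diagram, and for the four-dimensional type $(j,j')$ it is $j+j'$.

All modules below are direct sums of Lorentz types, and $N_{\le\lambda}$ denotes the part of $N$ of level at most $\lambda$. Bosons and fermions decouple, and we treat them separately. Thus, unless otherwise stated, $\lambda$ is a positive integer or half-integer and all levels lie in $\lambda+\mathbb Z$.

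As in [1], a field is a function $\Phi$ on $G$, possibly defined only over an open part of spacetime. It takes values in a finite-dimensional Lorentz module $W$ and obeys $J_{ab}\Phi=-S_{ab}\Phi$. The left-invariant vector field $P_a$ acts on it as $\nabla_a$.

A *covariant system* is a finite set of linear equations built from $\nabla$ and constant Lorentz-invariant tensors. If the equations take values in the Lorentz module $W'$, the *module of the system* is the cokernel $N$ in

$$U\otimes_{U(\mathfrak l)}W'^*\longrightarrow U\otimes_{U(\mathfrak l)}W^*\longrightarrow N\longrightarrow0 .\tag{3}$$

It consists of all derivatives of the components of $\Phi$, modulo the equations. Solutions are $\mathfrak g$-homomorphisms from $N$ to functions, and $N^*$ is the space of formal power series solutions. Since $U$ is Noetherian, every finitely generated module arises in this way.

Two systems are *equivalent* if their modules are isomorphic. Covariant differential operators then give mutually inverse maps between their smooth, or distributional, solutions on every open set. A system is *on shell* if a nonzero polynomial in $C$ annihilates $N$. It is *irreducible* if $N$ is simple.

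*Definition*: A *pair* is a Lorentz module, with generators $S_{ab}$, together with a vector operator $\rho_a$. It *represents the cubic algebra* if

$$[\rho_a,\rho_b]=\mu S_{ab}+\kappa\,\Theta_{ab}(S)\tag{4}$$

for some $\mu$ commuting with $S$ and $\rho$, where

$$\Theta_{ab}(S)=\tfrac12S_{cd}(S_{ca}S_{db}-S_{cb}S_{da})+\tfrac12(S_{cd}S_{cd}+D-2)S_{ab}.$$

The dual of a finite-dimensional pair $W$ is $V=W^*$, with operators $(-S^T,\rho^T)$. The module of Eq. (1) for $W$ is $M(W^*)$, where for any pair $V$ we put

$$M(V)=\big(U\otimes_{U(\mathfrak l)}V\big)\big/\big\langle X_a\otimes v-1\otimes\rho_av\big\rangle .\tag{5}$$

We call Eq. (1) *consistent* if $W^*\to M(W^*)$ is injective. This means that no algebraic constraint on $\Phi$ appears, however often the equation is differentiated.

**Theorem 1.** *Consider an on-shell covariant system, of any order, whose fields and equations have levels at most $\lambda$. It is equivalent to a consistent equation (1), given by a finite-dimensional pair with levels at most $\lambda$. This pair is unique up to similarity.*

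**Theorem 2.** *Let $W$ be a finite-dimensional pair with levels at most $\lambda$. If Eq. (1) is consistent, then $W$ represents the cubic algebra. The converse holds provided every nonzero invariant subspace of $W$ contains the level $\lambda$. In that case Eq. (1) implies*

$$C\Phi=\big(\mu-\kappa\lambda(\lambda+D-1)\big)\Phi .\tag{6}$$

To describe the irreducible representations, let $F$ be a finite-dimensional irreducible module of $so(D+1)$ with highest weight $(\lambda,\sigma_1,\sigma_2,\dots)$. Its generators $S_{ab},\Gamma_a$ obey (2) with $\kappa=1$. Fix a root $h=\sqrt\kappa$. For $t\in\mathbb C$, let $F(t)$ be the pair on $F$ with

$$\rho_a=t\,\Gamma_a-h[Q,\Gamma_a]=t\,\Gamma_a-\tfrac h2\{S_{ab},\Gamma_b\}.\tag{7}$$

**Theorem 3.** *Let $W$ be a finite-dimensional irreducible representation of the cubic algebra with highest level $s>0$. Let $M$ be the module of Eq. (1).*

*(a) For every complex $\lambda\ne s$, $M$ is finite-dimensional. It is zero if $\kappa=0$ and $\mu\neq0$.*

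*(b) For $\lambda=s$, $M$ is infinite-dimensional, its endomorphisms are scalars, and each nonzero submodule has finite codimension.*

*(c) For $\lambda=s$, $M$ has a unique simple quotient $L$, and $M=L$ whenever $L$ is infinite-dimensional. Up to isomorphism, $W\mapsto L$ is a bijection from the irreducible representations of highest level $\lambda$ onto the simple modules containing the level $\lambda$.*

*(d) The irreducible representations of highest level $\lambda$ are exactly those composition factors of the pairs $F(t)$ which contain that level.*

Part (b) says that every covariant differential symmetry, including every Casimir operator, acts as a number. Moreover, any additional covariant equation either follows from (1) or leaves only finitely many independent solutions.

*Corollary*: Take any irreducible system with infinite-dimensional module, and any $\lambda>0$ not below the lowest level of that module. The system is equivalent to Eq. (1) for exactly one irreducible representation of the cubic algebra of highest level $\lambda$.

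## 3 The relativity groups and relativistic wave equations

Any vector operator $Y_a$ satisfies $[Q,Y_a]=\delta Y_a-Y_bJ_{ba}$. Define

$$Y^{[z]}_a=zY_a-[Q,Y_a],\qquad\text{so that}\qquad X_a=P_a^{[\lambda+\delta]} .$$

The operations $Y\mapsto Y^{[z]}$ commute with one another. They multiply the block of $Y$ from type $l$ to type $l'$ by $z-q(l')+q(l)$, as in the theory of Stein–Weiss gradients [7]. Only $l'=l$ and $l'=l\pm e_i$ can occur, and

$$q(l+e_i)-q(l)=l_i+\delta+1-i .\tag{8}$$

The only block which raises the level is $l\to l+e_1$. In $X$ it carries the factor $\lambda-l_1$. Hence **$X_a$ preserves $N_{\le\lambda}$ in every module $N$**. This makes $N_{\le\lambda}$ a pair, and every map of pairs $V\to N_{\le\lambda}$ extends to a homomorphism $M(V)\to N$.

We write $Y_+$ for the component of $Y$ of weight $e_1$. If $v$ is a Lorentz highest weight vector of weight $l$, then $Y_+v$ is zero or a highest weight vector of weight $l+e_1$. Therefore

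$$Y_+^{[z]}v=(z-l_1-\delta)Y_+v .\tag{9}$$

### 3.1 The cubic higher-order subalgebra

We claim that, in $U$ and for every complex $\lambda$,

$$[X_a,X_b]=\big(C+\kappa\lambda(\lambda+D-1)\big)J_{ab}+\kappa\,\Theta_{ab}(J).\tag{10}$$

Put $K_{ab}=\lambda\eta_{ab}+J_{ab}$, so that $X_a=P_cK_{ca}$. Moving the $P$'s to the left gives

$$X_aX_b=P_cP_d\,(K_{ca}K_{db}+\eta_{cd}K_{ab}-\eta_{da}K_{cb}).$$

Hence $[X_a,X_b]=2P^2J_{ab}+P_cP_dA_{cd}$, with

$$A_{cd}=K_{ca}K_{db}-K_{cb}K_{da}-\eta_{da}K_{cb}+\eta_{db}K_{ca}.$$

The Lorentz commutators give $A_{cd}+A_{dc}=-2\eta_{cd}J_{ab}$. Splitting $P_cP_d$ into its symmetric and antisymmetric parts, we get

$$[X_a,X_b]=P^2J_{ab}+\tfrac\kappa2J_{cd}A_{cd}.$$

From $[J_{ac},J_{cb}]=(D-2)J_{ab}$ we find

$$\tfrac12J_{cd}A_{cd}=\Big(\lambda(\lambda+D-1)+\tfrac{D-2}2\Big)J_{ab}+\tfrac12J_{cd}(J_{ca}J_{db}-J_{cb}J_{da}).$$

Substituting $P^2=C+\frac\kappa2J_{cd}J_{cd}$ proves (10). For $\kappa=0$ this is the de Sitter subalgebra of [1].

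Two consequences will be needed. First, take $\kappa=1$ and $\lambda=-\delta$. The antiautomorphism of $U$ which equals $-1$ on $\mathfrak g$ fixes $C$ and $X_a=-[Q,P_a]$. By (10) it changes the sign of $\Theta$. So the dual of a representation of the cubic algebra is again one.

Second, apply (10) to the generators of $F$, with $\lambda+\delta$ replaced by $t/h$. It shows that $F(t)$ represents the cubic algebra, with

$$\mu=t^2+\kappa(c_F-\delta^2),\tag{11}$$

where $c_F$ is the value of $\Gamma^2+2Q$ on $F$. For $h=0$ this is immediate.

### 3.2 The normal form

For a pair $V$, let $V^+$ be the span of its highest weight vectors of level $\lambda$.

**Lemma 1.** *Let $V$ be a pair of any dimension with levels at most $\lambda$. Then $M(V)_{\le\lambda}$ is the image of $V$. For $k\ge1$, the highest weight vectors of level $\lambda+k$ in $M(V)$ span $P_+^kV^+$.*

*Proof.* Filter $M(V)$ by the number of $P$'s applied to $V$, and work in the associated graded module. There the $P_a$ commute, and $X_av=0$ for $v\in V$. Thus $0=P_aX_av=\lambda P^2v$, and so $P^2=0$ throughout.

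For commuting translations,

$$[[Q,P_a],P_b]=P_aP_b-\eta_{ab}P^2 .$$

By induction, $[Q,P_a]w=(\lambda+\delta+k)P_aw$ for $w$ of degree $k$. For $V_l\subset V$, it follows that $Q$ acts on the image of $\mathrm{Sym}^k\mathfrak p\otimes V_l$ as

$$q(l)+\sum_{j=0}^{k-1}(\lambda+\delta+j)=q(l+ke_1)+k(\lambda-l_1).$$

The largest eigenvalue of $Q$ on $\mathrm{Sym}^k\mathfrak p\otimes V_l$ is $q(l+ke_1)$. It is attained only on the Cartan product, which is generated by $P_+^k\otimes v$ with $v$ of highest weight. So for $k\ge1$ the image vanishes if $l_1<\lambda$, and is a quotient of $V_{l+ke_1}$ if $l_1=\lambda$. ∎

In particular, let $V'$ be an invariant subspace of the pair $N_{\le\lambda}$. The submodule $UV'$ is a quotient of $M(V')$, so

$$(UV')_{\le\lambda}=V' .\tag{12}$$

**Lemma 2.** *In a finitely generated module $N$, the vectors killed by a power of $P_+$ form a finite-dimensional submodule $T(N)$. The operator $P_+$ is injective on $N/T(N)$.*

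*Proof.* These vectors form a submodule because $\mathrm{ad}\,P_+$ is nilpotent. It is finitely generated, say by a finite-dimensional Lorentz submodule $T_0$ with $P_+^kT_0=0$.

The conjugates of $P_+$ under the complex Lorentz group contain a basis $p_1,\dots,p_D$ of $\mathfrak p$, and $p_i^kT_0=0$ for each $i$. The $p_i$ commute in the associated graded module, which is therefore finite-dimensional. The last assertion follows from the definition. ∎

For $\kappa=0$ the same argument shows that all translations are nilpotent on $T(N)$.

*Proof of Theorem 1.* Let $N$ be as in (3), annihilated by a polynomial of degree $r$ in $C$. Put $V=N_{\le\lambda}$.

The associated graded module of $N$ is a quotient of $\big(\mathrm{Sym}\,\mathfrak p/(P^2)^r\big)\otimes W^*$. The first factor consists of $r$ copies of each $V_{je_1}$. All levels in $V_{je_1}\otimes W^*$ are at least $j-s_0$, where $s_0$ is the highest level of $W$. So each level of $N$ is finite-dimensional, and hence so is $V$.

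By Lemma 1, the natural map $\varphi:M(V)\to N$ is bijective in levels at most $\lambda$, and $M(V)_{\le\lambda}=V$. Thus Eq. (1) for the pair $V^*$ is consistent.

The map $W^*\to V\subset M(V)$ extends to $U\otimes_{U(\mathfrak l)}W^*$. It sends the relations $W'^*$ to vectors of level at most $\lambda$ which $\varphi$ kills. These vectors vanish, so we obtain $\psi:N\to M(V)$ with $\varphi\psi=1$. The image of $\psi$ contains $V$, which generates $M(V)$. Hence $\varphi$ is an isomorphism.

Finally, the pair of any consistent equation with levels at most $\lambda$ is dual to $M_{\le\lambda}$, by Lemma 1. This proves uniqueness. ∎

The on-shell hypothesis is also necessary. Indeed, $C$ preserves the finite-dimensional generating space $M(V)_{\le\lambda}$, so some nonzero polynomial in $C$ annihilates $M(V)$.

### 3.3 Consistency

We now prove Theorem 2. Put $V=W^*$. If Eq. (1) is consistent, then $V=M(V)_{\le\lambda}$ is stable under $C$. Eq. (10) gives (4) on $V$, and therefore on $W$.

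For the converse, the proviso on $W$ says that $V$ is generated by its part of level $\lambda$. Call a pair $V$ with levels at most $\lambda$ *regular* if $V\to M(V)$ is injective and every $P_+^k$ is injective on $V^+$. We shall show that our $V$ is regular, using two facts.

- A pair is regular if its maps to regular pairs separate its vectors. This follows from the functoriality of (5).
- A quotient $V/V'$ of a regular pair is regular. It embeds in $M(V)/UV'$ by (12). Moreover, if $v\in V^+$ and $P_+^kv\in UV'$, Lemma 1 gives $P_+^kv=P_+^kv'$ with $v'\in V'^+$, so $v=v'$.

**Step 1: $F(t)$ is regular unless $t=h(\lambda+\delta+k)$ for an integer $k\geq0$.**

Consider the flat equation (1) with $\rho=\Gamma$, for any irreducible $so(D+1)$-module of highest level $\lambda$. The largest eigenvalue of $\Gamma_0$ is $\lambda$. Let $\phi$ be a corresponding eigenvector. The operators $\Gamma_i-S_{i0}$ raise the eigenvalue of $\Gamma_0$ by one, so they kill $\phi$. Hence $e^{x^0}\phi$ is a solution.

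Applying this to the dual of $F$, we see that the Poincaré module (5) of the pair $(F,\Gamma)$ is nonzero. Let $I$ be a simple quotient of it, with translations $\pi_a$. By Lemma 1 and the irreducibility of $F$, we have $I_{\le\lambda}=F$, on which $\pi^{[\lambda+\delta]}=\Gamma$.

The flat case of (10) gives $\pi^2=1$ on the level $\lambda$, and hence on $I$. So $T(I)=0$, and $\pi_+$ is injective.

Now apply the Gell-Mann formula [8]:

$$P_a=t\,\pi_a-h[Q,\pi_a].$$

The flat case of (10) gives $[P_a,P_b]=\kappa J_{ab}$, so $I$ becomes a $\mathfrak g$-module. Since the operations $Y\mapsto Y^{[z]}$ commute, $X_a$ acts on $I_{\le\lambda}$ as the operator (7). On highest weight vectors, (9) gives $P_+=(t-h(l_1+\delta))\pi_+$. Step 1 follows.

**Step 2: a universal representation is regular.**

Fix $l$ with $l_1=\lambda$. Let $\mathcal W$ be the associative algebra generated by $\mathfrak l$, a vector $\rho_a$ and a central element $\mu$, subject to (4). Let $Z_l$ be the quotient of $\mathcal W\otimes_{U(\mathfrak l)}V_l$ by the submodule generated by all levels above $\lambda$.

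Filter $Z_l$ by the number of $\rho$'s. In the associated graded module the $\rho_a$ commute, and the component $V_{l+e_1}\subset\mathfrak p\otimes V_l$ vanishes. That module is thus a quotient of $\mathbb C[\mu]\otimes E_l$, where

$$E_l=(\mathrm{Sym}\,\mathfrak p\otimes V_l)\big/\,\mathrm{Sym}\,\mathfrak p\cdot V_{l+e_1}.$$

The Appendix shows that

$$d:=\dim E_l=\sum_F\dim F ,\tag{13}$$

where the sum runs over the irreducible $so(D+1)$-modules of highest level $\lambda$ which contain $V_l$. Hence $Z_l$ is spanned over $\mathbb C[\mu]$ by $d$ vectors $b_1,\dots,b_d$.

For $\mu_0\in\mathbb C$, choose roots $t_F$ of (11) with $\mu=\mu_0$, taking equal roots for equal values of $c_F$. Put

$$R(\mu_0)=\bigoplus_F F(t_F).$$

Call $\mu_0$ *generic* if no $t_F$ equals $h(q(l')-q(l''))$ for any Lorentz types $l',l''$. This excludes only countably many values.

For generic $\mu_0$, each $F(t_F)$ is regular by Step 1. Each block of $\rho$ is a nonzero multiple of the same block of $\Gamma$, so each $F(t_F)$ is irreducible.

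They are also pairwise inequivalent. Two equivalent ones have the same Lorentz content. By the branching rule, their highest weights agree up to the sign of the last entry, so they have the same $c_F$ and $t_F$. An intertwiner of the $\rho$'s then intertwines the $\Gamma$'s, block by block.

It follows that the diagonal copy of $V_l$ generates $R(\mu_0)$, and we get a surjection $Z_l\to R(\mu_0)$. By (13), the images of the $b_i$ form a basis.

If $\sum_i f_i(\mu)b_i$ maps to zero for every generic $\mu_0$, all the polynomials $f_i$ therefore vanish. So $Z_l$ is free over $\mathbb C[\mu]$ with basis $b_i$, and its maps to regular pairs separate its vectors. Hence $Z_l$ is regular.

**Step 3: conclusion.**

A representation $V$ generated by its level $\lambda$ is a quotient of a direct sum of modules $Z_l$. It is therefore regular, and Eq. (1) is consistent.

Comparing (4) with (10) on $V$ gives $\big(\mu-C-\kappa\lambda(\lambda+D-1)\big)S_{ab}=0$. The first factor commutes with $S$ and $\rho$. It vanishes on the level $\lambda>0$, and hence on all of $V$. This is Eq. (6). ∎

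### 3.4 Irreducibility

We now prove Theorem 3. The dual $V=W^*$ is an irreducible representation of highest level $s$, and $M=M(V)$.

(a) Let $v\in V$ be a highest weight vector of level $s$. Then $\rho_+v=0$, and (9) gives $(\lambda-s)P_+v=0$ in $M$. Since $v$ generates $M$, we have $M=T(M)$, which is finite-dimensional.

If $\kappa=0$, then $P^2$ is nilpotent on $M$. But (4) and (10) give $P^2v=\mu v$ in $M$. For $\mu\neq0$ this forces $M=0$.

(b) By Sect. 3.3, $V$ is regular, so $M$ is infinite-dimensional. An endomorphism of $M$ is determined by its restriction to $M_{\le\lambda}=V$, which is scalar by Schur's lemma.

Let $N\subset M$ be a submodule of infinite codimension, and put $M'=(M/N)/T(M/N)$. By Lemma 2, $M'\ne0$ and $P_+$ is injective on it. The map $V\to M'$ is nonzero, hence injective. By Lemma 1, the map $M\to M'$ then kills no highest weight vector. So $N=0$.

(c) A proper submodule of $M$ meets $V$ in zero, so all its levels exceed $\lambda$. The sum of all proper submodules is therefore proper. The quotient $L$ has $L_{\le\lambda}=V$, so $L$ determines $W$. If $L$ is infinite-dimensional, (b) gives $M=L$.

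Conversely, let $L$ be simple and contain the level $\lambda$. It has countable dimension, so $C$ is scalar on it by Schur's lemma. As in the proof of Theorem 1, $V=L_{\le\lambda}$ is finite-dimensional. It represents the cubic algebra by (10) and is irreducible by (12). Finally, $L$ is a quotient of $M(V)$.

(d) Let $W$ have $\mu=\mu_0$ and contain $V_l$ with $l_1=\lambda$. Then $W$ is a quotient of $Z_l/(\mu-\mu_0)Z_l$.

Since $Z_l$ is free, the trace of any element of $\mathcal W$ on that space is a polynomial in $\mu_0$. It equals the trace on $R(\mu_0)$ for generic $\mu_0$, and by continuity for all $\mu_0$. Finite-dimensional complex representations with equal traces have the same composition factors. So $W$ is a composition factor of some $F(t_F)$. The converse follows from Sect. 3.1. ∎

For the Corollary, an infinite-dimensional simple module has $T(L)=0$. Hence $P_+$ is injective on it, and every level from the lowest upwards occurs. Part (c) then applies.

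### 3.5 The field equations

**Massive fields**

The pair $F(t)$ gives

$$(\lambda\nabla_a+S_{ab}\nabla^b)\Phi=\Big(t\,\Gamma_a-\tfrac h2\{S_{ab},\Gamma^b\}\Big)\Phi .\tag{14}$$

For $\kappa=0$ and $t=im$ this is the equation of [1]. For $\kappa\neq0$ it is, up to conventions, the vector equation (31) of [4]. For $\lambda=\frac12$ we have $[Q,\Gamma_a]=0$, and it reduces to the Dirac equation $\gamma^a\nabla_a\Phi=t\Phi$.

The module $F$ contains once each Lorentz type that interlaces its highest weight, $\lambda\ge l_1\ge\sigma_1\ge l_2\ge\cdots$. By the Gelfand–Tsetlin formulas [9], the blocks of $\Gamma$ between $l$ and $l+e_i$ are nonzero in both directions whenever both types occur. By (8), $F(t)$ is therefore irreducible unless

$$t^2=\kappa\,(r+\delta+1-i)^2\tag{15}$$

for some $i$ and $r$ such that both $l_i=r$ and $l_i=r+1$ occur.

The spin of the field is $\sigma$. For example, take $D\ge4$ and $\sigma=(\sigma_1,0,\dots,0)$. The component $\varphi$ of type $\sigma$ is a symmetric traceless tensor. It is divergence-free, because the level $\sigma_1-1$ is absent from the module. For irreducible $F(t)$, Eqs. (6) and (11) give

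$$\Box\varphi=\big(t^2-\kappa(\delta^2+\sigma_1)\big)\varphi .$$

Ref. [1] allows $\lambda=\pm s,\pm(s-1),\dots$ for higher spins. These values come from the contracted equation, which is Bhabha's [10]. Theorem 3(a) shows that the full massive equation in flat space has nonzero solutions only for $\lambda=s$.

**Massless and partially massless fields**

When (15) holds, the blocks of $\rho$ between $l_i=r$ and $l_i=r+1$ vanish in at least one direction. The composition factors of $F(t)$ are obtained by cutting the set of Lorentz types at all such places and keeping the blocks of (7) within one piece. By Theorem 3(d), this produces all irreducible representations of highest level $\lambda$.

For $\kappa=t=0$ every link is cut. What remains is a single Lorentz type with $\rho=0$ and $\lambda=l_1$, which is the massless equation of [1, 3]. Its constant solutions show that the finite-dimensional exception in Theorem 3(c) does occur.

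For $\kappa\ne0$, the cuts with $i\ge2$ lie at the massless and partially massless values [11]. The piece with $l_i>r$ starts with the Lorentz type of the gauge-invariant curvature.

As an example, take $D=4$, $\lambda=\sigma_1=2$ and $t^2=\kappa/4$. The 35 components of $F$ split as $13+9+13$. The piece

$$(\tfrac32,\tfrac12)\oplus(2,0)$$

gives a consistent 13-component equation for the chiral curvature of the partially massless graviton. No representation of $so(5)$ has this Lorentz content, since it is not symmetric under $j\leftrightarrow j'$. The cubic term in (4) is therefore essential here.

## 4 Discussion

The polarization of [1] turns out to be a normal form for all on-shell linear covariant equations in constant curvature. Deciding whether two such systems are related by differential field redefinitions reduces to deciding whether two finite sets of matrices are similar. This includes reducible systems, such as higher-derivative ones. Gauge potentials are covered once a covariant gauge condition puts them on shell, or through their curvatures.

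The list of free fields itself is not new, and Theorem 3(d) is a finite-dimensional counterpart of Harish-Chandra's subquotient theorem [12]. Algebras of the form (4) have been studied abstractly as infinitesimal Hecke algebras [13], although we have not used that theory. The contributions here are the realization (10) inside the enveloping algebra, the equivalence of closure and consistency, and the normal form with its bijection.

Finally, our notion of irreducibility is algebraic. It concerns differential operators and formal solutions, and it does not separate positive from negative frequencies. Unitary representations require reality conditions, a choice of frequency or boundary conditions, and the usual bounds on the mass. We have not addressed these, nor the discrete symmetries.

## Appendix: The conformal algebra and the de Sitter algebra

We prove Eq. (13). The space $E_l$ is identified with a representation of the conformal algebra, as in the prolongation of overdetermined systems [14].

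Write $so(D+2)=\mathfrak p\oplus(\mathfrak l\oplus\mathbb C)\oplus\mathfrak p^*$, with $\mathfrak p$ Abelian. The simple roots are those of $\mathfrak l$ together with $\alpha_0=e_0-e_1$, whose lowering operator is $f_0=P_+$. Consider the dominant weight

$$\Lambda=(l_1,l_1,l_2,l_3,\dots).$$

The irreducible module of highest weight $\Lambda$ is the quotient of the Verma module by the vectors $f_i^{\langle\Lambda,\alpha_i^\vee\rangle+1}v$ [15, Sect. 21.4]. The relations for the roots of $\mathfrak l$ leave $\mathrm{Sym}\,\mathfrak p\otimes V_l$.

Since $\langle\Lambda,\alpha_0^\vee\rangle=0$, the remaining relation is $P_+v=0$. This vector is killed by all raising operators, so it generates $\mathrm{Sym}\,\mathfrak p\cdot V_{l+e_1}$. The irreducible module is therefore $E_l$.

By the branching rule, its restriction to $so(D+1)$ contains once each module whose highest weight $(m_1,m_2,\dots)$ interlaces $\Lambda$:

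$$l_1\ge m_1\ge l_1\ge m_2\ge l_2\ge\cdots,$$

with the usual absolute value on the last entry. These inequalities say exactly that $m_1=\lambda$ and that the module contains $V_l$. This proves (13). ∎
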